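\documentclass[12pt]{amsart}

\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\Sp}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

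\title[Zipping up the tracts of entire functions]{Zipping up the tracts \\ of transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F10, Secondary 30D05, 30D15, 30C35}

\begin{abstract}
We show that every hyperbolic transcendental entire function with connected Fatou set is conjugate, near its Julia set and by a homeomorphism of the plane, to such a function with only two singular values. The conjugacy maps one Julia set onto the other, and nothing is assumed about the growth of the function or the shape of its tracts.

More generally, every function in the Eremenko--Lyubich class $\B$ is topologically conjugate near infinity to a function in the Speiser class $\Sp$.

Both results come from a construction that keeps the tracts of a function $f\in\B$, in their cyclic order, and collapses the rest of the plane to a tree. Bishop has shown that one cannot in general pass from $\B$ to $\Sp$ quasiconformally without adding tracts. Our change of variable is instead a quasi-isometry in logarithmic coordinates.
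\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the iteration theory of transcendental entire functions concerns two classes of maps. Let $S(f)$ be the closure of the set of critical and finite asymptotic values of such a function $f$. Then $f$ belongs to the \emph{Speiser class} $\Sp$ if $S(f)$ is finite, and to the \emph{Eremenko--Lyubich class} $\B$ if $S(f)$ is bounded. Functions in $\Sp$ come in finite-dimensional families, as polynomials do, while $\B$ is far larger.

It is a basic problem to decide how the dynamics in these two classes differ; see \cite{Ri} for a recent account. On the Fatou set there is a difference, since wandering domains occur in $\B$ \cite{Bi1} but not in $\Sp$ \cite{EL}. This article is about the Julia set $J(f)$, and about the orbits that stay close to the essential singularity. These are best studied through the following maps.

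\begin{defn}[Disjoint type]
A function $f\in\B$ is \emph{of disjoint type} if $S(f)$ lies in the immediate basin of an attracting fixed point. Equivalently, $f$ is hyperbolic and has connected Fatou set.
\end{defn}

\begin{remark}
For any $f\in\B$, the map $f_\lambda(z):=f(\lambda z)$ is of disjoint type when $\lambda\ne0$ is small, and it has the same dynamics as $f$ near infinity \cite{R1}.
\end{remark}

Bara\'nski, Jarque and Rempe \cite{BJR} proved that the Julia set of a disjoint-type function of finite order is a Cantor bouquet. So a homeomorphism of the plane takes it to the Julia set of an exponential map, which belongs to $\Sp$. For infinite order there is no single model. The Julia set may contain no arc \cite{RRRS}, and its components can have uncountably many topological types \cite{R2}.

Such examples are made by prescribing the \emph{tracts} of $f$, that is, the components of $\{|f|>R\}$ for large $R$. Bishop \cite{Bi2} showed that in $\B$ the tracts can be prescribed freely, up to a quasiconformal map of the plane. For $\Sp$, the best general result has been the following.

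\begin{thm}[{\cite{Bi3}; see also \cite[Theorem 3.5]{R2}}]\label{thm:bishop}
If $f$ is of disjoint type, then there is a disjoint-type function $g\in\Sp$ such that every component of $J(f)$ is homeomorphic to a component of $J(g)$.
\end{thm}

The function $g$ in general has more tracts than $f$, and these add components to its Julia set. Properties of $J(f)$ as a whole therefore do not pass to $J(g)$, and particular examples have been moved into $\Sp$ by separate constructions; see \cite[Section 18]{Bi1}, \cite[Section 15]{R2} and \cite{BR}. Bishop also proved in \cite{Bi3} that, in the quasiconformal setting, the extra tracts cannot always be avoided. This happens already when the only tract is a half-strip.

This leaves open whether the obstruction can be seen in the topology of the Julia set, or in the topological dynamics on it. We show that it cannot. Write $\Sp_2$ for the set of functions in $\Sp$ that have exactly two critical values, no finite asymptotic value, and no critical point of local degree greater than four.

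\begin{thm}[Disjoint-type dynamics in the Speiser class]\label{thm:main}
Let $f$ be any function of disjoint type. Then there are a disjoint-type function $g\in\Sp_2$ and a homeomorphism $\theta:\C\to\C$ such that $\theta(J(f))=J(g)$ and $\theta\circ f=g\circ\theta$ on a neighbourhood of $J(f)$.
\end{thm}

In particular, disjoint-type functions in $\B$ and in $\Sp$ have the same Julia sets and the same escaping sets, up to homeomorphisms of the plane.

There is also a version for functions that are not hyperbolic. Set
\[ J_R(f):=\{z\in\C: |f^n(z)|\ge R\text{ for all }n\ge0\}. \]

\begin{defn}[Conjugacy near infinity]
Two functions $f,g\in\B$ are \emph{conjugate near infinity} if there are $R>0$ and a homeomorphism $\theta:\C\to\C$ with $\theta\circ f=g\circ\theta$ on $J_R(f)$ and $\theta^{-1}\circ g=f\circ\theta^{-1}$ on $J_R(g)$.
\end{defn}

\begin{thm}[Dynamics near infinity]\label{thm:general}
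Every function in $\B$ is conjugate near infinity to a function in $\Sp_2$.
\end{thm}

Both theorems rest on the following statement, which involves no iteration.

\begin{thm}[Realisation without extra tracts]\label{thm:zip}
There is an absolute constant $K$ with the following property. For every $f\in\B$ there are $g\in\Sp_2$, constants $R,C>0$ and an orientation-preserving homeomorphism $\psi:\C\to\C$ such that:
\begin{enumerate}
\item\label{item:equation} $g(\psi(z))=f(z)$ whenever $|f(z)|\ge R$ or $|g(\psi(z))|\ge R$;
\item\label{item:qi} on some right half-plane there is a continuous map $\Psi$ with $\exp\circ\Psi=\psi\circ\exp$ and
\[ K^{-1}|z-z'|-C\le|\Psi(z)-\Psi(z')|\le K|z-z'|+C. \]
\end{enumerate}
\end{thm}

Thus $\psi$ maps the tracts of $f$ conformally onto those of $g$. Growth is also preserved, up to a power of the variable; see \eqref{eq:holder}. In particular, $g$ has finite order if and only if $f$ does. By the results of \cite{Bi2,Bi3} just described, $\psi$ cannot in general be chosen quasiconformal.

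\medskip

Our approach has some features in common with \cite{BJR}. There the Julia set is identified by a topological characterisation, with no quasiconformal map. The input is the order of the tracts along a circle added at infinity, together with the fact that, in logarithmic coordinates, every point has its $2\pi i$-translates at bounded distance. Here we build a new function. We arrange the fundamental domains of $f$ along a circle and glue them in pairs without crossings. A theorem on surfaces shows that the result is a plane. The gluing gives only a one-sided estimate on moduli, and comparison with the $2\pi i$-translates turns this into both inequalities in (\ref{item:qi}).

Gluing half-planes along a tree is a classical way of producing functions in $\Sp$, and it underlies \cite{Bi1,Bi3}. The new step is the choice of the tree: the distances between glued points will be square-summable, with a bound in terms of area. This is in the spirit of the decompositions of domains in \cite{Bi0}, where sums of lengths are controlled. We do not use quasiconformal folding.

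\subsection*{Organization of the paper}
Section~\ref{sec:tools} collects facts about surfaces and univalent maps. Section~\ref{sec:log} introduces logarithmic coordinates and the circle of fundamental domains. The tree is chosen in Section~\ref{sec:tree} and the gluing is done in Section~\ref{sec:zip}. Theorem~\ref{thm:zip} is proved in Section~\ref{sec:proofzip}, and the dynamical theorems in Sections~\ref{sec:proofmain} and~\ref{sec:general}.

\subsection*{Basic notation}
We write $\D$ for the unit disc, $\HH$ for the right half-plane and $D(z,r)$ for an open Euclidean disc. The length of an arc $A\subset\partial\D$ is $|A|$. Geodesics and convex hulls in $\ol\D$ are hyperbolic, and include their points on $\partial\D$. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if also $b\lesssim a$.

\section{Surfaces and univalent maps}\label{sec:tools}

We use the following theorem to recognise the plane. In dimension two it goes back to Moore and to Youngs \cite{Y}.

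\begin{thm}[{\cite[Theorem A]{Si}}]\label{thm:cellular}
Let $\Pi:M\to N$ be a proper continuous surjection between metrisable surfaces without boundary, each of whose fibres is a point, an arc or a closed disc. Let $d$ be a compatible metric on $N$ and let $\eps:M\to(0,\infty)$ be continuous. Then there is a homeomorphism $h:M\to N$ with $d(h(x),\Pi(x))<\eps(x)$ for all $x$.
\end{thm}

The next lemma is a standard consequence of Teichm\"uller's modulus theorem \cite[Chapter 4]{A}.

\begin{lem}[Separation]\label{lem:separation}
Let $X_0\subset\C$ be a continuum, and let $X_1\subset\C$ be closed, connected and unbounded. Let $u:\C\to\R$ be continuous, and locally Lipschitz off a discrete set. Suppose that $u\le0$ on $X_0$, that $u\ge1$ on $X_1$ and that $\int_{\{0<u<1\}}|\nabla u|^2\le L$. Then $\dist(X_0,X_1)\ge c\diam X_0$, where $c>0$ depends only on $L$.
\end{lem}

Now let $\chi:\D\to\C$ be univalent, and set
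\[ s(z):=(1-|z|^2)|\chi'(z)|. \]
The \emph{$\chi$-length} of a curve is the Euclidean length of its image under $\chi$. By Koebe's theorems, $s(z)\le4\dist(\chi(z),\partial\chi(\D))$, and $s$ takes comparable values at points whose hyperbolic distance is bounded. By the Gehring--Hayman theorem \cite[Theorem 4.20]{P}, the $\chi$-length of a geodesic is at most an absolute multiple of that of any curve in $\D$ with the same endpoints.

For an arc $A\subset\partial\D$ with midpoint $a$, put $z_A:=(1-|A|/10)a$. This point lies on the arc $(1-|A|/10)\ol A$, which has hyperbolic length at most $20$.

\begin{lem}[Good radii]\label{lem:radii}
For every arc $A\subset\partial\D$, the points $x$ of a set of positive measure in the middle third of $A$ satisfy
\begin{equation}\label{eq:good}
s((1-t)x)\lesssim s(z_A)\,(t/|A|)^{1/2}\qquad(0<t\le|A|/10).
\end{equation}
\end{lem}

\begin{proof}
Let $m$ be an automorphism of $\D$ with $m(0)=z_A$. The preimage $A'$ under $m$ of the middle third of $A$ has length $\gtrsim1$. Set
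\[ h:=\frac{\chi\circ m-\chi(z_A)}{(\chi\circ m)'(0)},\qquad k(z):=\frac1{h(z)}-\frac1z. \]
The area theorem gives $\int_\D|k'|^2\le\pi$. By Prawitz's theorem, $h$ lies in a fixed bounded subset of the Hardy space $H^{1/4}$; see \cite[Chapter 2]{D} for both results. The Hardy--Littlewood maximal theorem then gives $\int_{\partial\D}\sup_r|h(ry)|^{1/4}|dy|\lesssim1$.

By Chebyshev's inequality, the points $y$ in at least half of $A'$ satisfy
\[ \sup_r|h(ry)|\lesssim1\qquad\text{and}\qquad\int_{1/2}^1|k'(ry)|^2\,dr\lesssim1. \]
Since $h'=h^2(z^{-2}-k')$, they also satisfy $\int_{1/2}^1|h'(ry)|^2dr\lesssim1$. The distortion theorem now yields $(1-r)|h'(ry)|^2\lesssim1$ for $0\le r<1$. That is,
\[ s(m(ry))\lesssim s(z_A)(1-r)^{1/2}. \]

Let $x=m(y)$. The geodesic rays to $x$ from $z_A$ and from $(1-|A|/10)x$ stay at bounded distance when parametrised by arclength. So $(1-t)x$ is at bounded hyperbolic distance from a point $m(ry)$ with $1-r\asymp t/|A|$, and \eqref{eq:good} follows.
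\end{proof}

\section{Logarithmic coordinates and the circle of fundamental domains}\label{sec:log}

Until the end of Section~\ref{sec:proofzip} we fix $f\in\B$ with
\begin{equation}\label{eq:normal}
S(f)\subset D(0,e^{-2})\qquad\text{and}\qquad|f(0)|>e^2.
\end{equation}
Any function in $\B$ takes this form after it is replaced by $af(z+z_0)$, for suitable $a\neq0$ and $z_0$.

We recall the structure of such a function \cite{EL}. The components of $\{|f|>e^{-2}\}$ form a finite or countable family. On the $j$-th of them we have $f=\exp\circ\tau_j$, where $\tau_j$ is a conformal map onto $\{\re w>-2\}$. The tracts $\Omega_j:=\tau_j^{-1}(\HH)$ have disjoint closures, and a compact set meets only finitely many of them. For $r\ge1$, the set $\{|f|<r\}$ is a simply connected domain. We call
\[ W:=\{|f|<1\} \]
the \emph{gap}. It is the part of the plane that we shall collapse.

By \eqref{eq:normal}, there is a branch $\Log$ of the logarithm on $\{|f|<e^2\}$. The maps
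\[ \gamma_j:=\Log\circ\,\tau_j^{-1} \]
are univalent on the strip $\{|\re w|<2\}$. Choose a conformal isomorphism $\chi:\D\to\Log W$ with $|f(e^{\chi(0)})|<e^{-2}$, and define $s$ as in Section~\ref{sec:tools}. The domain $\Log W$ is disjoint from its translates by nonzero multiples of $2\pi i$. Hence
\begin{equation}\label{eq:thin}
s\le4\pi\qquad\text{and}\qquad\operatorname{area}\{z\in\Log W: x\le\re z\le x+L\}\le2\pi L
\end{equation}
for all $x\in\R$ and $L>0$.

The boundary of $W$ consists of the analytic curves $\partial\Omega_j$, and $W$ lies on one side of each. By reflection, $\chi^{-1}\circ\Log$ extends to a homeomorphism from $\ol W$ onto $\ol\D\setminus E$, where $E\subset\partial\D$ is closed, and $\chi$ is analytic across $\partial\D\setminus E$. The map $\chi$ has no finite radial limit at any point of $E$, so $E$ has measure zero.

The map $\beta_j:=\chi^{-1}\circ\gamma_j$ takes $\{-2<\re w<0\}$ into $\D\setminus\{0\}$. By reflection it extends to a univalent function on $\{|\re w|<2\}$. The open arcs $\beta_j(i\R)$ partition $\partial\D\setminus E$, and $\beta_j(iy)$ moves anticlockwise as $y$ increases.

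\begin{defn}[Sides, blocks and nodes]
A \emph{side} is an arc $\beta_j([2\pi ik,2\pi i(k+1)])$ with $k\in\Z$. Its endpoints are \emph{corners}.

A \emph{node} is a point $p=\beta_j(w_p)$ with $w_p\in12\pi i\Z$. The \emph{block} $B_p$ is the union of the six sides that follow $p$. We set $\delta_p:=|B_p|$ and $\sigma_p:=|\gamma_j'(w_p)|$.
\end{defn}

\begin{remark}
There is one side for each fundamental domain of $f$. The resulting partition of the circle corresponds to the extended alphabet of \cite[Section 5]{BJR}, with the corners and the points of $E$ in the role of the intermediate entries.
\end{remark}

The following use of reflection also appears in \cite{Bi2}.

\begin{lem}[Geometry of blocks]\label{lem:blocks}
There is an absolute constant $c_0\in(0,1/10)$ such that, for every node $p=\beta_j(w_p)$:
\begin{enumerate}
\item\label{item:adjacent} the two blocks that meet at $p$ have comparable lengths;
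\item\label{item:gamma} $|\gamma_j'|\asymp\sigma_p$ on the rectangle $R_p:=\{|\re w|\le1,\ |\im(w-w_p)|\le12\pi\}$;
\item\label{item:linear} $s((1-t)p)\asymp\sigma_p\,t/\delta_p$ for $0<t\le c_0\delta_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $\beta_j$ and $\gamma_j$ have bounded distortion on $R_p$. This proves (\ref{item:adjacent}) and (\ref{item:gamma}), and shows that $|\beta_j'|\asymp\delta_p$ there. By the one-quarter theorem, $\beta_j(R_p)$ contains a disc $D(p,2c_0\delta_p)$. On the part of this disc that lies in $\D$ we have $\chi=\gamma_j\circ\beta_j^{-1}$, so $|\chi'|\asymp\sigma_p/\delta_p$. This gives (\ref{item:linear}).
\end{proof}

\section{A tree in the gap}\label{sec:tree}

We subdivide the circle repeatedly, each time at a node close to a good radius.

To start, apply Lemma~\ref{lem:radii} to any arc of length $2\pi$, choose a point $x\notin E$ that satisfies \eqref{eq:good}, and let $p_0$ be an endpoint of a block containing $x$. Put $A_0:=\partial\D\setminus\{p_0\}$.

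Suppose that we have obtained an open arc $A$ whose endpoints are nodes. If $A$ contains no node, then it is the interior of a block, and we leave it alone. Otherwise choose $x\notin E$ in the middle third of $A$ satisfying \eqref{eq:good}, and a block $B$ containing $x$. The interior of $B$ is a proper subset of $A$, so some endpoint $p$ of $B$ lies in $A$. We \emph{split $A$ at $p$}, and call the components of $A\setminus\{p\}$ the \emph{parts} of $A$.

Let $\F$ be the family of all arcs obtained from $A_0$ in this way, including $A_0$. Any two of them are nested or disjoint.

\begin{lem}[Balanced splitting]\label{lem:balanced}
There is an absolute constant $\mu\in(0,1)$ such that each part of a split arc $A$ has length at most $\mu^2|A|$. The interior of every block belongs to $\F$, and for every node $p\ne p_0$ exactly one arc $A_p\in\F$ is split at $p$.
\end{lem}

\begin{proof}
Let $B$ and $p$ be as above. If $|B|\le|A|/6$, then both parts have length at least $|A|/6$. Otherwise, each part contains the interior of a block with endpoint $p$, and so has length $\gtrsim|B|>|A|/6$ by Lemma~\ref{lem:blocks}(\ref{item:adjacent}). This proves the first claim.

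It follows that only finitely many arcs of $\F$ contain the interior of a given block $B_p$. The smallest of them is not split, so it equals this interior. If $p\ne p_0$, then $A_p$ is the smallest of them that contains $p$.
\end{proof}

We also put $A_{p_0}:=A_0$, and define $s_p:=s(z_{A_p})$ for every node $p$.

\begin{prop}[Square summability]\label{prop:sum}
For every node $p$ and $0<t\le|A_p|/10$, both $s((1-t)p)$ and the $\chi$-length of the segment $[(1-t)p,p]$ are $\lesssim s_p(t/|A_p|)^{1/2}$. Moreover $\sigma_p\lesssim s_p\le4\pi$, and
\begin{equation}\label{eq:sum}
\sum_{p:\ x\le\re\chi(p)\le x+1}s_p^2\lesssim1\qquad\text{for all }x\in\R.
\end{equation}
\end{prop}

\begin{proof}
The node $p$ is within distance $\lesssim\delta_p$ of a point that satisfies \eqref{eq:good} for $A_p$. (For $p_0$, note that $s(z_A)\asymp s(0)$ whenever $|A|=2\pi$.) This gives the bound on $s((1-t)p)$ for $t\ge c_0\delta_p$. Lemma~\ref{lem:blocks}(\ref{item:linear}) extends the bound to smaller $t$, and at $t=c_0\delta_p$ it shows that $\sigma_p\lesssim s_p$. The bound on the length follows by integrating $|\chi'((1-t)p)|\le s((1-t)p)/t$. In particular,
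\begin{equation}\label{eq:nearby}
|\chi(p)-\chi(z_{A_p})|\lesssim s_p\le4\pi.
\end{equation}

For each $\ell>0$, the arcs of $\F$ with lengths in $(\mu^2\ell,\ell]$ are pairwise disjoint. Hence the hyperbolic discs of radius $1$ about the points $z_A$, $A\in\F$, have bounded overlap. The image under $\chi$ of the disc about $z_{A_p}$ has area $\asymp s_p^2$, and by \eqref{eq:nearby} it lies within bounded distance of $\chi(p)$. So \eqref{eq:sum} follows from \eqref{eq:thin}.
\end{proof}

Let $q\ne p_0$ be a node. If $A_q=A_0$, we call $p_0$ the \emph{parent} of $q$. Otherwise $A_q$ was created by a splitting at one of its endpoints, and this endpoint is the parent of $q$. Joining each node $q\ne p_0$ to its parent by a geodesic, we obtain a tree $\Gamma$. Its vertices are all the nodes, and they have degree at most three. The edge from $q$ to its parent joins the endpoints of a part of $A_q$. Since arcs of $\F$ are nested or disjoint, no two edges cross.

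\subsection*{Chambers}
We next describe the regions into which $\Gamma$ cuts the disc. Let $B$ be a block. Its interior was created by a splitting at one of its endpoints. Call the other endpoint $p$ the \emph{hub} of $B$. Each node is the hub of at most two blocks.

The arcs of $\F$ that properly contain the interior of $B$ and have $p$ as an endpoint form a finite chain
\begin{equation}\label{eq:chain}
A_{q_1}\supset A_{q_2}\supset\dots\supset A_{q_m},\qquad m\ge1,
\end{equation}
where $q_i$ is the node at which the $i$-th arc is split. Each arc after the first is a part of its predecessor. The first is a part of $A_p$, or equals $A_0$ if $p=p_0$. With $q_0:=p$, it follows that $q_{i-1}$ is the parent of $q_i$. So $q_0,\dots,q_m$ is the path in $\Gamma$ between the endpoints of $B$.

The nodes $q_1,\dots,q_m$ approach $p$ monotonically along the circle. The path and $B$ therefore bound a compact convex set, which we call the \emph{chamber} of $B$. No edge meets its interior, because $\Gamma$ has neither crossings nor cycles. So different chambers have disjoint interiors.

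\begin{prop}[Properties of chambers]\label{prop:chambers}
Every edge of $\Gamma$ has a chamber on each of its two sides.

For a chamber as above and $0\le i\le m$, we have $\sigma_{q_i}\lesssim\mu^is_p$. Every point of $B_{q_i}$ can be joined to $p$ by a curve in $\ol\D\setminus E$ of $\chi$-length $\lesssim\mu^is_p$.
\end{prop}

\begin{proof}
Consider the edge from a node $q$ to its parent, and let $B$ be the first or the last block in $A_q$. The hub of $B$ is the corresponding endpoint of $A_q$, so $A_q$ occurs in the chain \eqref{eq:chain} of $B$. Thus the edge lies on the boundaries of two different chambers.

For the estimates, let $i\ge1$ and $t:=|A_{q_i}|/10$. Then $t\le\mu^{2(i-1)}|A_p|/10$. The points $(1-t)p$, $(1-t)q_i$ and $z_{A_{q_i}}$ lie on the arc $(1-t)\ol{A_{q_i}}$, which has bounded hyperbolic length. By Proposition~\ref{prop:s um}\ignorespaces,
\[ \sigma_{q_i}\lesssim s_{q_i}\asymp s((1-t)p)\lesssim\mu^is_p. \]
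Go from $p$ radially to this arc, then along it, and then radially to $q_i$. By the same proposition, each of the three pieces has $\chi$-length $\lesssim\mu^is_p$. Finally, $B_{q_i}$ has $\chi$-length $\asymp\sigma_{q_i}$. For $i=0$ we need only this last fact and $\sigma_p\lesssim s_p$.
\end{proof}

\section{Zipping up the tracts}\label{sec:zip}

\subsection*{The pairing}
We pair the sides in two steps.

In the first step, we slide the ends of the edges of $\Gamma$ at each node $p$ into the block $B_p$, and thicken the edges. More precisely, we assign to each edge at $p$ its own side, called a \emph{port}, from among the second, fourth and sixth sides of $B_p$. We do this so that the ports occur in the opposite order to the other endpoints of their edges, read anticlockwise from $p$. We pair the two ports of each edge, and call their convex hull a \emph{band}. By the choice of order, the bands are pairwise disjoint.

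Under this operation a chamber with vertices $q_0,\dots,q_m$ becomes a compact convex set, which we call a \emph{room} with hub $q_0$. It is bounded alternately by geodesics from the boundaries of bands and by arcs of $\partial\D$. Each of these arcs is a nonempty union of sides from $B_{q_0}\cup\dots\cup B_{q_m}$. By Proposition~\ref{prop:chambers}, both bounding geodesics of any band belong to rooms. Every block contains a port, so every side that is not a port belongs to exactly one room.

In the second step, we number the sides of each room $e_1,\dots,e_n$ in anticlockwise order, and pair $e_k$ with $e_{n+1-k}$. If $n$ is odd, one side is paired with itself.

Suppose that the side $\beta_j([2\pi ik,2\pi i(k+1)])$ is paired with $\beta_{j'}([2\pi il,2\pi i(l+1)])$. We identify their points by the rule
\begin{equation}\label{eq:glue}
\beta_j(w)\sim\beta_{j'}\bigl(2\pi i(k+l+1)-w\bigr),
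\end{equation}
which reverses the orientation of the circle. This generates an equivalence relation on $\partial\D\setminus E$.

\begin{lem}[Equivalence classes]\label{lem:classes}
Each class has at most four points. The convex hulls of the classes partition $\ol\D\setminus E$, and their images under $\chi$ have diameter $\lesssim1$.
\end{lem}

\begin{proof}
A point that is not a corner lies in a class of at most two points. In a room, the end of $e_k$ and the start of $e_{k+1}$ either coincide, or are the endpoints of a bounding geodesic of a band. In the second case they are identified by the pairing of the ports. Hence the classes of corners are the sets
\[ \{\text{end of }e_k,\ \text{start of }e_{k+1},\ \text{end of }e_{n-k},\ \text{start of }e_{n+1-k}\}, \]
with indices modulo $n$. This proves the first claim. It also shows that each room is partitioned by the hulls of the classes that it contains. The same is true of a band without its two bounding geodesics.

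By Proposition~\ref{prop:chambers}, any two points of $\partial\D$ in one room or one band are joined by a curve of $\chi$-length $\lesssim1$. As $\chi$ is analytic across $\partial\D\setminus E$, we may push this curve into $\D$. The Gehring--Hayman theorem bounds the $\chi$-lengths of the bounding geodesics. By the maximum principle, the image of each room and each band has diameter $\lesssim1$.

A bounded set meets the images of only finitely many sides, so the rooms and bands form a locally finite family in $\ol\D\setminus E$. Their union is therefore closed in $\D$. It is also open in $\D$, since each bounding geodesic has a room on one side and a band on the other. So the union contains $\D$, as well as all sides.
\end{proof}

\subsection*{The surface}
Take one copy of $\ol\HH$ for each $j$, and glue the boundaries of these copies as in \eqref{eq:glue}. The gluing maps are rotations by $\pi$ and the classes are finite. So we obtain a Riemann surface $\Sigma$ with a flat metric that has isolated cone points. We keep the letter $w$ for the coordinate on each half-plane.

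The function $2\cosh w$ is invariant under the gluing, and defines a holomorphic map
\[ g:\Sigma\to\C. \]
At a class of $n$ corners, $g$ takes the value $2$ with local degree $n\le4$. At the midpoint of a side, it takes the value $-2$ with local degree $1$ or $2$. It is a covering over $\C\setminus\{\pm2\}$, and each component of the preimage of a small disc about $\pm2$ is a disc that is mapped properly. The degree of $g$ is infinite.

Define $\Pi:\C\to\Sigma$ as follows. On $\ol{\Omega_j}$, let it be $\tau_j$ followed by the projection to $\Sigma$. On $\ol W\cong\ol\D\setminus E$, let it send the convex hull of each class to the corresponding point of $\Sigma$. This map is continuous on each room and each band. By local finiteness it is continuous and proper. Its fibres are points, arcs and closed discs.

\subsection*{An approximate inverse}
The key property of our pairing is that $\Pi$ can be inverted, up to a bounded error, by a map of locally bounded Dirichlet energy. Let $\Sigma^*:=\Sigma\setminus\{\Pi(0)\}$. We define
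\[ \Phi:\Sigma^*\to\C/2\pi i\Z. \]
Where $\re w\ge1$, we set $\Phi(w):=\log\tau_j^{-1}(w)$ on the $j$-th half-plane.

On the part of $\Sigma$ where $\re w\le1$, we give $\Phi$ values in $\C$. On each side of a room with hub $p$, it is the constant $\chi(p)$. On each port, it interpolates linearly in $w$ between the values on the two neighbouring sides. This respects the gluing. Finally, we set
\begin{equation}\label{eq:interpolate}
\Phi(t+iy):=(1-t)\Phi(iy)+t\gamma_j(1+iy)\qquad(0\le t\le1).
\end{equation}
The map $\Phi$ is locally Lipschitz in the flat metric.

\begin{prop}[Energy estimate]\label{prop:energy}
We have $|\Phi(\Pi(z))-\Log z|\lesssim1$ whenever $|f(z)|\le e$. Moreover,
\begin{equation}\label{eq:energy}
\int_{\{x\le\re\Phi\le x+1\}}|D\Phi|^2\lesssim1\qquad\text{for all }x\in\R.
\end{equation}
\end{prop}

\begin{proof}
For a side $I$, let $Q_I$ be the rectangle of width $1$ and height $2\pi$ that adjoins $I$ in its half-plane. If $I$ belongs to a room with hub $p$ and lies in the block $B_{q_i}$, put $\eps_I:=\mu^is_p$. If $I$ is a port, let $\eps_I$ be the sum of the values for its two neighbours. Note that $\eps_I\lesssim1$.

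We claim that
\[ |\gamma_j'|+|\Phi-\gamma_j|+|D\Phi|\lesssim\eps_I\qquad\text{on }Q_I. \]
For a side of a room, Proposition~\ref{prop:chambers} and Lemma~\ref{lem:blocks}(\ref{item:gamma}) show that $|\gamma_j'|$ and $|\gamma_j-\chi(p)|$ are $\lesssim\eps_I$ on $Q_I$. The claim then follows from \eqref{eq:interpolate}. For a port, $|\gamma_j'|$ is comparable to its values on the neighbouring rectangles, and $|\Phi-\gamma_j|\lesssim\eps_I$ at both endpoints by the previous case. The claim again follows from \eqref{eq:interpolate}.

This proves the first assertion for $1\le|f(z)|\le e$. A point of $W$ has the same image under $\Pi$ as some point of $\partial W$, and by Lemma~\ref{lem:classes} their logarithms are at bounded distance. So the assertion holds on $W$ too.

On $\{\re w>1\}$, the map $\Phi$ is conformal and injective into the cylinder. The contribution of this set to \eqref{eq:energy} is thus bounded by a multiple of the area of its image, which is at most $2\pi$.

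Each rectangle $Q_I$ contributes $\lesssim\eps_I^2$. A room with hub $p$ has at most six sides in each $B_{q_i}$, so the sum of $\eps_I^2$ over its sides is $\lesssim s_p^2$. For a port, we charge $\eps_I^2$ to its two neighbours. On every rectangle charged to a room with hub $p$, we have $|\Phi-\chi(p)|\lesssim1$. Since a node is the hub of at most two rooms, \eqref{eq:energy} follows from \eqref{eq:sum}.
\end{proof}

\section{Proof of Theorem \ref{thm:zip}}\label{sec:proofzip}

We first replace $\Pi$ by a homeomorphism.

\begin{prop}[Change of variable]\label{prop:homeo}
There is an orientation-preserving homeomorphism $\psi:\C\to\Sigma$ that satisfies Theorem~\ref{thm:zip}(\ref{item:equation}) with $R=e^3$. There is also a locally Lipschitz map $\Phi_1:\Sigma\setminus\{\psi(0)\}\to\C/2\pi i\Z$ that satisfies \eqref{eq:energy} and
\begin{equation}\label{eq:inverse}
\Phi_1(\psi(z))=\log z+\eta(z),
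\end{equation}
where $\eta:\C\setminus\{0\}\to\C$ is continuous and $|\eta|\lesssim1$.
\end{prop}

\begin{proof}
Let $M:=\{|f|<e\}$ and $N:=\Pi(M)=\{\re w<1\}$. Give $N$ the metric $d(a,b)+|\Phi(a)-\Phi(b)|$, where $d$ is the flat distance on $\Sigma$. Apply Theorem~\ref{thm:cellular} to $\Pi:M\to N$ with $\eps(z):=\min\{1,d(\Pi(z),\partial N)\}$.

Extend the resulting homeomorphism $h$ by $\Pi$ outside $M$. The extension is continuous, because $\eps$ tends to zero at each point of $\partial M$. It is bijective, and so it is a homeomorphism $\C\to\Sigma$ by invariance of domain. Put $\eta:=\Phi\circ h-\Log$ on $M$, and $\eta:=0$ elsewhere. This function is continuous, and it is bounded by Proposition~\ref{prop:energy}.

Outside $M$ we have $g\circ h=f+1/f$. To remove the second term, let $\xi(x):=\min\{1,\max\{0,x-2\}\}$ and define
\[ \omega(w):=w+\xi(\re w)\log\frac{1+\sqrt{1-4e^{-2w}}}{2}, \]
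using principal branches. The second summand vanishes for $\re w\le2$ and has Lipschitz constant less than $1/2$. So $\omega$, applied in every half-plane, is a $2$-bi-Lipschitz homeomorphism of $\Sigma$. It satisfies $2\cosh\omega(w)=e^w$ for $\re w\ge3$, and maps $\{\re w\ge3\}$ onto $\{|g|\ge e^3\}$.

Now take $\psi:=\omega\circ h$ and $\Phi_1:=\Phi\circ\omega^{-1}$. The map $\psi$ preserves orientation because it is conformal on $\{|f|>e^3\}$.
\end{proof}

\begin{prop}[Conformal type]\label{prop:type}
The surface $\Sigma$ is conformally isomorphic to $\C$.
\end{prop}

\begin{proof}
We know that $\Sigma$ is homeomorphic to the plane. Let $C_0$ be a bound for $|\eta|$, and let $n\ge1$. The function $u:=(\re\Phi_1)/n$ is at most $0$ on the inner boundary of the annulus
\[ \psi(\{e^{-C_0}<|z|<e^{n+C_0}\}), \]
and at least $1$ on its outer boundary. By \eqref{eq:energy}, its energy on $\{0<u<1\}$ is $\lesssim1/n$. So the annulus has modulus $\gtrsim n$. All these annuli surround a fixed disc, and hence $\Sigma$ is not isomorphic to $\D$.
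\end{proof}

We identify $\Sigma$ with $\C$ in such a way that $\psi(0)=0$. Then $g$ is a transcendental entire function with no finite asymptotic value, with critical values in $\{\pm2\}$, and with local degrees at most four. Both $2$ and $-2$ are critical values, since a transcendental entire function with at most one singular value omits a value. Thus $g\in\Sp_2$.

The map $\psi$ lifts under the exponential to a homeomorphism $\Psi:\C\to\C$ with
\begin{equation}\label{eq:periodic}
\Psi(z+2\pi i)=\Psi(z)+2\pi i.
\end{equation}
It remains to estimate $\Psi$. As in \cite[Proposition 3.5]{BJR}, we compare each point with its translates.

\begin{prop}[Quasi-isometry]\label{prop:qi}
For all $z,z'\in\C$, we have
\[ 1+|\Psi(z)-\Psi(z')|\asymp1+|z-z'|. \]
\end{prop}

\begin{proof}
By \eqref{eq:inverse}, the formula $\tilde\Phi(\Psi(z))=z+\eta(e^z)$ defines a lift $\tilde\Phi:\C\to\C$ of $\Phi_1$. It commutes with translation by $2\pi i$. Fix an absolute constant $r>0$ that is a multiple of $2\pi$ and bounds $|\eta|$. For $z\in\C$, set
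\[ X_0:=\Psi\bigl(\ol{D(z,r)}\bigr),\qquad X_1:=\Psi\bigl(\C\setminus D(z,4r)\bigr),\qquad u:=\frac{|\tilde\Phi-z|}{r}-2. \]
Then $u\le0$ on $X_0$ and $u\ge1$ on $X_1$. The function $u$ is continuous, and it is locally Lipschitz away from the lifts of the cone points.

The exponential maps $\{u<1\}$ into $\{|\re\Phi_1-\re z|<3r\}$ with bounded multiplicity. Energy is conformally invariant, so \eqref{eq:energy} gives $\int_{\{0<u<1\}}|\nabla u|^2\lesssim1$. By Lemma~\ref{lem:separation}, $\dist(X_0,X_1)\ge c\diam X_0$ for an absolute constant $c>0$.

By \eqref{eq:periodic}, the set $X_0$ contains $\Psi(z)$ and $\Psi(z)+ir$, while $X_1$ contains $\Psi(z)+4ir$. Therefore
\[ cr\le c\diam X_0\le\dist(X_0,X_1)\le4r. \]
We conclude that
\begin{align*}
|z-z'|\le r&\quad\Longrightarrow\quad|\Psi(z)-\Psi(z')|\le4r/c,\\
|\Psi(z)-\Psi(z')|<cr&\quad\Longrightarrow\quad|z-z'|<4r.
\end{align*}
For arbitrary $z$ and $z'$, subdivide the segment $[z,z']$ and apply the first implication. Then subdivide $[\Psi(z),\Psi(z')]$ and apply the second.
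\end{proof}

This proves Theorem~\ref{thm:zip} under the normalisation \eqref{eq:normal}. To undo the normalisation, we divide $g$ by a constant and precompose $\psi$ with a translation. In logarithmic coordinates a translation has the form $z+o(1)$ as $\re z\to+\infty$, so only the additive constant in (\ref{item:qi}) changes. This completes the proof. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Let $f\in\B$, and let $g$, $\psi$ and $\Psi$ be as in Theorem~\ref{thm:zip}. Fix a point $z_1$ in the domain of $\Psi$. Apply (\ref{item:qi}) to $z$ and $z'=z_1+2\pi ik$, using \eqref{eq:periodic}. Choose $k$ first so that $|\im(z-z')|\le\pi$, and then so that $|\im(\Psi(z)-\Psi(z'))|\le\pi$. Since $\re\Psi(z)\to+\infty$ as $\re z\to+\infty$, we obtain a constant $C_1$ such that
\begin{equation}\label{eq:holder}
K^{-1}\re z-C_1\le\re\Psi(z)\le K\re z+C_1,\qquad|\im(\Psi(z)-z)|\le K\re z+C_1
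\end{equation}
when $\re z$ is large. Far to the right, $\Psi$ therefore moves points a bounded distance in the hyperbolic metric of a right half-plane. This is all that the usual pullback argument needs; compare \cite[Section 3]{R1}.

\begin{prop}[Conjugacy after rescaling]\label{prop:conjugacy}
For small $\lambda>0$, the maps $f_\lambda$ and $g_\lambda$ are of disjoint type. Moreover, there are $R>0$ and a homeomorphism $\theta:\C\to\C$ that maps $\{|f_\lambda|>R\}$ onto $\{|g_\lambda|>R\}$ and satisfies $\theta\circ f_\lambda=g_\lambda\circ\theta$ on the former set. These two sets contain $J(f_\lambda)$ and $J(g_\lambda)$ respectively, and $\theta(J(f_\lambda))=J(g_\lambda)$.
\end{prop}

\begin{proof}
Increase the number $R$ from Theorem~\ref{thm:zip} so that $\Delta:=D(0,R)$ contains $S(f)$, $S(g)$, $f(0)$ and $g(0)$. For small $\lambda$, both $f_\lambda$ and $g_\lambda$ map $\Delta':=\ol{D(0,2R)}$ into $\Delta$. So they are of disjoint type, and their Julia sets consist of the points whose orbits avoid $\ol\Delta$.

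The homeomorphism $z\mapsto\psi(\lambda z)/\lambda$ maps $f_\lambda^{-1}(\Delta)$ onto $g_\lambda^{-1}(\Delta)$. Both sets are simply connected domains containing $\Delta'$. By the Schoenflies theorem, we can change this homeomorphism on a compact subset of $f_\lambda^{-1}(\Delta)$ so that it is the identity on $\Delta'$. Let $\Theta_1:\C\to\C$ be its lift under the exponential that is the identity on $\{\re z\le\log2R\}$.

Put $H:=\{\re z>\log R\}$, and let $\dist_H$ be the hyperbolic distance in $H$. By \eqref{eq:holder} and periodicity,
\[ L:=\sup_{z\in H}\dist_H(\Theta_1(z),z)<\infty. \]

Let $\T:=\exp^{-1}(\{|f_\lambda|>R\})$, and let $F:\T\to H$ be a $2\pi i$-periodic logarithmic transform of $f_\lambda$. Thus $\exp\circ F=f_\lambda\circ\exp$, and $F$ maps each component $T$ of $\T$ conformally onto $H$. By Theorem~\ref{thm:zip}(\ref{item:equation}), the map $G:=F\circ\Theta_1^{-1}$ on $\Theta_1(\T)$ is a logarithmic transform of $g_\lambda$. Both transforms are of disjoint type. So there is $\Lambda>1$ such that all their inverse branches contract $\dist_H$ by the factor $1/\Lambda$ \cite[Lemma 3.1]{BJR}.

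Set $\Theta_0:=\operatorname{id}$. For $n\ge1$, define $\Theta_{n+1}:=\Theta_1$ outside $\T$, and
\[ \Theta_{n+1}:=\bigl(G|_{\Theta_1(T)}\bigr)^{-1}\circ\Theta_n\circ F\qquad\text{on each component }T. \]
The displayed formula also holds for $n=0$. By induction, each $\Theta_n$ is a homeomorphism of $\C$ that commutes with translation by $2\pi i$ and is the identity on $\{\re z\le\log2R\}$. Indeed, the last property makes the two definitions of $\Theta_{n+1}$ agree near $\partial T$, and the components $T$ form a locally finite family.

By contraction, $\dist_H(\Theta_{n+1}(z),\Theta_n(z))\le L\Lambda^{-n}$ on $H$. The inverses $\Theta_n^{-1}$ obey the same recursion with $F$ and $G$ exchanged, and so they satisfy the same estimate. Hence $\Theta_n$ converges locally uniformly to a homeomorphism $\Theta$ of $\C$.

The limit equals $\Theta_1$ outside $\T$, and it satisfies $G\circ\Theta=\Theta\circ F$ on $\T$. It projects to the required homeomorphism $\theta$. The claim about the Julia sets follows from their description at the start of the proof.
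\end{proof}

To remove the rescaling, we use the following results of Rempe.

\begin{thm}[{\cite[Theorem 1.1 and Section 3]{R1}}]\label{thm:rigidity}
Let $f\in\B$ and $\lambda\ne0$. Then $f$ and $f_\lambda$ are conjugate near infinity. If both are of disjoint type, then a quasiconformal homeomorphism of $\C$ maps $J(f)$ onto $J(f_\lambda)$ and conjugates $f$ to $f_\lambda$ on a neighbourhood of $J(f)$.
\end{thm}

Now let $f$ be of disjoint type. Compose the conjugacy from $f$ to $f_\lambda$ given by this theorem with the conjugacy from $f_\lambda$ to $g_\lambda$ given by Proposition~\ref{prop:conjugacy}. Since $g_\lambda\in\Sp_2$ is of disjoint type, this proves Theorem~\ref{thm:main}. \qed

\section{Arbitrary functions in the class $\B$}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Conjugacy near infinity is transitive. Indeed, a homeomorphism of $\C$ is proper. So, given $R$, a conjugacy near infinity from $f_1$ to $f_2$ maps $J_{R'}(f_1)$ into $J_R(f_2)$ for all large $R'$. The same holds for its inverse.

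Let $f\in\B$. By Theorem~\ref{thm:rigidity}, $f$ is conjugate near infinity to $f_\lambda$. For small $\lambda$, Proposition~\ref{prop:conjugacy} shows that $f_\lambda$ is conjugate near infinity to $g_\lambda\in\Sp_2$.
\end{proof}

\begin{remark}
One more application of Theorem~\ref{thm:rigidity} shows that $f$ is conjugate near infinity to the function $g$ of Theorem~\ref{thm:zip} itself. When $f$ is not of disjoint type, we make no claim about orbits that do not stay near infinity.
\end{remark}

\end{document}
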